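# Rank-two makespan scheduling has a PTAS but no EPTAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time approximation scheme (PTAS) for makespan minimization on unrelated machines when the processing-time matrix has rank two. The best previous scheme ran in quasi-polynomial time. We also show that there is no efficient PTAS unless FPT = W[1]. With the known results for ranks one and three, this determines which kind of approximation scheme exists at every rank.

## 1. Introduction

We are given $n$ jobs, $m$ machines and a nonnegative rational matrix $(p_{ij})$, where $p_{ij}$ is the time of job $j$ on machine $i$. We must assign the jobs so as to minimize the largest machine load. The problem LRS($D$) is the case in which the matrix has rank at most $D$. We write $L$ for the input length. An *efficient* PTAS (EPTAS) is one with running time $f(\varepsilon)L^{O(1)}$.

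### Previous results

- For arbitrary rank, Lenstra, Shmoys and Tardos [11] gave a 2-approximation and showed that any ratio below $3/2$ is NP-hard.
- LRS(1) is scheduling on related machines. It has a PTAS (Hochbaum and Shmoys [7]) and an EPTAS (Jansen [8]).
- Bhaskara, Krishnaswamy, Talwar and Wieder [3] introduced LRS($D$). They gave a **quasi-polynomial-time** approximation scheme for LRS(2) and proved that LRS(4) is APX-hard.
- Chen, Marx, Ye and Zhang [4] proved that LRS(3) is APX-hard. Maack, Pukrop and Rodriguez Rasmussen [12] strengthened this to hardness of every ratio below $3/2$.

Rank two was therefore the only rank for which the existence of a PTAS was open.

### New results

**Theorem 1.** LRS(2) has a deterministic $(1+\varepsilon)$-approximation algorithm with running time $L^{O(\varepsilon^{-5})}$.

**Theorem 2.** LRS(2) has no EPTAS unless FPT = W[1]. Under the Exponential Time Hypothesis (ETH), it has no approximation scheme with running time $f(\varepsilon)L^{o(\varepsilon^{-1/2}/\log(1/\varepsilon))}$, for any computable $f$.

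Theorem 1 rests on a general result about paths with many budgets. A *layered graph* has vertex layers $V_0,\dots,V_N$. Its edges at *position* $t$ go from $V_{t-1}$ to $V_t$, and parallel edges are allowed. A *constraint* $f$ consists of:

- a nonempty interval $I_f$ of positions;
- nonnegative rational edge costs $c_f$ that vanish outside $I_f$;
- an integer *precision* $\pi_f\ge1$.

A path $P$ from $V_0$ to $V_N$ is *feasible* if $c_f(P)\le1$ for all $f$. It is *nearly feasible* if $c_f(P)\le1+2^{-\pi_f}$ for all $f$. The *width* of the constraints is
$$B=\max_t\sum_{f:\,t\in I_f}\pi_f .$$

**Theorem 3.** There is a deterministic algorithm, running in time $2^{O(B)}$ times a polynomial in the input length, that finds a nearly feasible path whenever a feasible path exists.

The usual scaled dynamic program spends an additional $\log N$ bits on each active constraint. Theorem 3 removes this overhead, so logarithmically many constraints can be active at once. The absolute constants in our exponents are very large, and we have not optimized them.

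### Ideas and credit

Our starting point is the rounding argument in the framework of Kones and Levin [10], which builds on Epstein and Levin [5]. They allow a bounded amount of leftover work at each scale and move it to the fastest machine of the same type. There its cost is a small geometric series.

Their framework needs a constant number of machine types, whereas rank two allows unboundedly many. We let *every* suitable faster machine absorb leftovers. The precision needed at one scale is then the logarithm of a ratio of two machine counts. These logarithms telescope, which gives width $O_\varepsilon(\log L)$ (Section 2).

Ordering jobs and machines by aspect ratio, and keeping a logarithmic window of scales, are ideas from [3]. The proof of Theorem 3 (Section 3) combines Lagrangian relaxation with the freezing of endangered constraints, in the spirit of Beck [2]. For related work on dynamic programs with packing constraints, allowing polynomially many constraints but larger violations, see Bamas, Li and Rohwedder [1]. Theorem 2 is proved in Section 4.

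Logarithms are binary unless a base is shown.

## 2. Proof of Theorem 1 from Theorem 3

Assume that $1/\varepsilon\ge10$ is an integer. It suffices to achieve ratio $1+O(\varepsilon)$. Put
$$q=1+\varepsilon,\qquad \eta=\varepsilon/10,\qquad \gamma=\lceil\log_q(40\varepsilon^{-7})\rceil .$$

### 2.1 Preprocessing

The columns of $(p_{ij})$ generate a pointed cone of dimension at most two, so two of them generate it. We can therefore compute nonnegative rationals with
$$p_{ij}=a_ix_j+b_iy_j .$$

Let $T_0=\max_j\min_i p_{ij}$. Then $T_0\le \mathrm{OPT}\le nT_0$, and we may assume $T_0>0$. Replace zero coefficients by positive ones so small that no $p_{ij}$ grows by more than $\varepsilon T_0/n$. Then round all $a_i,b_i$ up to integer powers of $q$. The optimum grows by a factor of at most $q^2$.

Try all targets $T_0q^r\le q^3nT_0$, for integers $r\ge0$, and scale the jobs so that the target is 1. It now suffices to find a schedule of makespan $1+O(\varepsilon)$, assuming that one of makespan at most 1 exists.

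Put each job with $\min_i p_{ij}\le\varepsilon/n$ on its best machine. This adds at most $\varepsilon$ to any load. From now on, $p_{ij}>\varepsilon/n$ for all $i,j$.

Define the *blocks* of machines and jobs by
$$\beta(i)=\lfloor\log_{1/\varepsilon}(a_i/b_i)\rfloor,\qquad \beta(j)=\lfloor\log_{1/\varepsilon}(y_j/x_j)\rfloor .$$
They lie in a range of polynomial length, and
$$\frac{b_iy_j}{a_ix_j}\le\varepsilon^{\beta(i)-\beta(j)-1},\qquad \frac{a_ix_j}{b_iy_j}\le\varepsilon^{\beta(j)-\beta(i)-1}. \tag{1}$$
In particular,
$$\beta(i)\ge\beta(j)-2\quad\Longrightarrow\quad p_{ij}\le2\varepsilon^{-3}a_ix_j . \tag{2}$$

Give each pair $(i,j)$ a *pool* and a *raw size* as follows.

| Condition | Pool | Raw size |
|---|---|---|
| $\beta(i)\ge\beta(j)+2$ | (right, $a_i$) | $a_ix_j$ |
| $\beta(i)\le\beta(j)-2$ | (left, $b_i$) | $b_iy_j$ |
| otherwise | (near, $a_i,b_i$) | $p_{ij}$ |

Discard pairs of raw size above 1. If the raw size is below $\varepsilon$, the pair has type *small*, and its *size* is the raw size. Otherwise its size is the raw size rounded down to a multiple of $\varepsilon^2$, and this number is also its type, called a *large* type. There are at most $\varepsilon^{-2}$ types.

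The *commodity* $\kappa$ of a pair consists of its pool and its type. The size depends only on $j$ and $\kappa$, and we denote it by $s_{j\kappa}$. By (1),
$$s_{j\kappa}\le p_{ij}\le q^2s_{j\kappa}. \tag{3}$$

Let $M_\kappa$ and $J_\kappa$ be the sets of machines and jobs that occur in pairs of commodity $\kappa$. If $\kappa$ is a right commodity, then $i\in M_\kappa$ and $j\in J_\kappa$ form such a pair exactly when $\beta(i)\ge\beta(j)+2$. If $\kappa$ is near, they always do, and all of $M_\kappa$ lies in one block.

We describe the treatment of right and near commodities. Left commodities are treated like right ones, after exchanging $(a,x)$ with $(b,y)$ and reversing the order of the blocks. This symmetry preserves (1).

### 2.2 Levels and batches

The *level* $h(i)$ of a machine is defined by $a_i=q^{-h(i)}$. The level of a right or near commodity is the common level of its machines. Its *span* is the smallest interval of blocks containing the blocks of $M_\kappa\cup J_\kappa$.

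**Lemma 4.** The right and near commodities whose span contains a given block $\beta$ have $O(\varepsilon^{-1}\log(n/\varepsilon))$ different levels. Each level has $O(\varepsilon^{-3}\log(1/\varepsilon))$ of them.

*Proof.* Each such commodity has a pair $(i,j)$ with $\beta(j)-1\le\beta\le\beta(i)+1$: take its machine of largest block and its job of smallest block. Consider two such pairs $(i,j)$ and $(i',j')$, of levels $h\le h'$. We have $\beta(i')\ge\beta(j)-2$ and $a_ix_j\le1$. Hence (2) gives
$$\varepsilon/n<p_{i'j}\le2\varepsilon^{-3}q^{h-h'},$$
which proves the first claim.

Each level has one right pool. The machines of a relevant near pool lie in one of three blocks, which leaves $O(\log_q(1/\varepsilon))$ choices for $b_i$. Multiplying by the number of types gives the second claim. ∎

Let $A_h(\beta)$ be the number of machines with $h(i)\ge h$ and $\beta(i)\ge\beta$. Put $Z_h(\beta)=1+A_h(\beta)$ and
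$$U_h(\beta)=2^{\lfloor\log Z_{h+\gamma}(\beta)\rfloor},\qquad Q_h(\beta)=\lfloor Z_h(\beta)/U_h(\beta)\rfloor\ge1 .$$
The $A_{h+\gamma}(\beta)\ge U_h(\beta)-1$ faster machines will absorb the leftovers of level $h$.

For fixed $\beta$ we have $Q_h\le2Z_h/Z_{h+\gamma}$. The nonnegative terms $\log(Z_h/Z_{h+\gamma})$ telescope. So for every finite set $X$ of levels,
$$\sum_{h\in X}\log Q_h(\beta)\le|X|+\gamma\log(m+1). \tag{4}$$

An *$h$-batch* is a maximal interval of blocks on which $(U_h,Q_h)$ has a constant value $(U,Q)$. Since $Z_h$ and $U_h$ are nonincreasing in $\beta$, different $h$-batches have different values. We use two facts.

**(B1)** On an $h$-batch, $UQ\le Z_h\le UQ+U-1<2UQ$.

**(B2)** The sum of $U/Q^2$ over the $h$-batches meeting $[\beta,\infty)$ is at most $4U_h(\beta)$. Indeed, $U$ ranges over powers of two up to $U_h(\beta)$, and $\sum_{Q\ge1} Q^{-2}<2$.

### 2.3 A constraint system of logarithmic width

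Each variable below has a finite domain and is located at a block.

- Job $j$ chooses a commodity $\kappa$ with $j\in J_\kappa$. This variable is located at $\beta(j)$.
- Machine $i$ chooses a vector of *reservations* $\rho_{i\kappa}\ge0$, one for each $\kappa$ with $i\in M_\kappa$, with sum at most $1+3\varepsilon$. A reservation is a multiple of the type if the type is large, and a multiple of $\varepsilon$ if it is small. This variable is located at $\beta(i)$ and has $(1/\varepsilon)^{O(1/\varepsilon)}$ values.

Each constraint comes with a *tolerance*, which is the additive violation we will accept.

**Near commodities.** Let $\kappa$ have level $h$, and let $Q$ be the value of $Q_h$ at the block of $M_\kappa$. We require
$$\sum_{j\text{ chooses }\kappa}s_{j\kappa}\le\sum_{i\in M_\kappa}\rho_{i\kappa},\qquad\text{with tolerance }\eta|M_\kappa|/Q^3. \tag{5}$$

**Right commodities.** Let $\kappa$ have level $h$. The $h$-batches cut its span into segments $S_1,S_2,\dots$, numbered in decreasing order of blocks. Let $(U_\nu,Q_\nu)$ be the value on $S_\nu$, and put $\tau_\nu=\eta U_\nu/Q_\nu^2$.

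For a set $S$ of blocks, let $\operatorname{dem}(S)$ be the total size of the jobs that choose $\kappa$ and have $\beta(j)+2\in S$. Let $\operatorname{res}(S)$ be the total reservation for $\kappa$ on machines with block in $S$. Note that $\beta(j)+2$ lies in the span for every $j\in J_\kappa$.

Introduce a *carry* variable $w_\nu\in\tau_\nu\mathbb Z\cap[0,4U_\nu Q_\nu]$, located at $\min S_\nu$, and put $w_0=0$. Its domain has polynomial size. We require
$$\operatorname{dem}(S_\nu)+w_\nu\le\operatorname{res}(S_\nu)+w_{\nu-1}+\tau_\nu,\qquad\text{with tolerance }\tau_\nu. \tag{6}$$

**Lemma 5.** If a schedule of makespan at most 1 exists, then values satisfying all constraints within their tolerances can be found in time $L^{O(\varepsilon^{-5})}$.

*Proof.* We first show that the system has an exact solution. Let each job choose the commodity of its pair in the schedule. Let each machine reserve the total size it receives in each commodity, rounded up to a multiple of $\varepsilon$ for its at most three small commodities. By (3) these reservations are allowed, and (5) holds.

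For a right commodity, the surplus $\sum_{\mu\le\nu}(\operatorname{res}(S_\mu)-\operatorname{dem}(S_\mu))$ is nonnegative. Reservations are at most 2, so by (B1) the surplus is at most $4U_\nu Q_\nu$, which is a multiple of $\tau_\nu$. Let $w_\nu$ be the surplus rounded up to a multiple of $\tau_\nu$. Then (6) holds.

Next we build a layered graph with one vertex per layer. Sort the variables by block. Use one position for each variable and one edge for each of its values.

In each constraint, add $\bar z-z$ to both sides for every variable term $z$ on the right. Here $\bar z$ is the upper bound on $z$: it is 2 for a reservation and $4U_{\nu-1}Q_{\nu-1}$ for $w_{\nu-1}$. The constraint now says that a sum of nonnegative edge costs is at most a constant $R$.

For (5), $R=2|M_\kappa|$. For (6), (B1) and monotonicity give $U_{\nu-1}Q_{\nu-1}\le2U_\nu Q_\nu$, so $R\le13U_\nu Q_\nu$. After dividing by $R$, precision $O(\log(Q/\varepsilon))$ achieves the tolerance in both cases. The interval of a constraint is the smallest one containing its variables.

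Consider a position located at block $\beta$. If it lies in the interval of a constraint, then that constraint's segment (or machine block, for (5)) contains some $\beta'\in[\beta-2,\beta+2]$. For each of these five values $\beta'$, every commodity contributes at most one constraint. Lemma 4 and (4), together with their mirror images, therefore bound the width by
$$O\big(\varepsilon^{-4}\log^3(1/\varepsilon)\log L\big).$$
Now apply Theorem 3. ∎

### 2.4 Constructing the schedule

Take the values given by Lemma 5.

**First pass.** Treat each commodity $\kappa$ separately. Give machine $i\in M_\kappa$ capacity $\rho_{i\kappa}$, plus $\varepsilon$ if $\kappa$ is small. Process the jobs that chose $\kappa$ in nonincreasing order of block. Put each job on a machine that forms a pair of commodity $\kappa$ with it and whose total size in $\kappa$ is strictly below its capacity. If there is no such machine, the job is a *leftover*.

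Capacities of large types are never exceeded, because they are multiples of the job size. Capacities of the small type are exceeded by at most $\varepsilon$. By (3), the first pass gives each machine load at most $q^2(1+9\varepsilon)$.

**Lemma 6.** For every $h$ and $\beta$, the leftovers $j$ with $\beta(j)\ge\beta$ from right and near commodities of level $h$ have total size at most $4\varepsilon^{-2}A_{h+\gamma}(\beta-1)$.

*Proof.* Fix a type. We show that the right commodity of this type contributes at most $3A_{h+\gamma}(\beta-1)$, and that the near commodities contribute at most $A_{h+\gamma}(\beta-1)$.

*The right commodity.* Let $j$ be its last leftover with $\beta(j)\ge\beta$, if there is one. Put $\beta'=\beta(j)+2$, say $\beta'\in S_\nu$, and put $U=U_\nu$.

By (B1), at most $U-1$ machines of level $h$ have blocks in $[\min S_\nu,\beta')$. Sum (6), including its tolerances, over $S_1,\dots,S_\nu$. Using (B2), we get
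$$\operatorname{dem}([\beta',\infty))\le\operatorname{res}([\beta',\infty))+2(U-1)+8\eta U .$$
When $j$ is processed, all machines of $M_\kappa$ in blocks at least $\beta'$ are full, and there is at least one such machine. Hence the leftovers up to and including $j$ have total size at most $2(U-1)+8\eta U$. For the small type this bound improves by $\varepsilon$.

Since $8\eta<\varepsilon$ and large sizes are at least $\varepsilon$, the case $U=1$ is impossible. For $U\ge2$ the bound is at most $3(U-1)\le3A_{h+\gamma}(\beta-1)$.

*The near commodities.* If a near commodity has a leftover, all its machines are full. For the small type this contradicts (5), since the extra capacity $\varepsilon|M_\kappa|$ exceeds the tolerance.

For a large type, the total leftover size is at most the tolerance of (5). Only commodities with machine block at least $\beta-1$ contribute, and their machine sets are disjoint. By (B1), their tolerances within one batch sum to at most $2\eta U/Q^2$. By (B2), the total is at most $8\eta U_h(\beta-1)$.

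If $U_h(\beta-1)=1$, this is less than $\varepsilon$, so there are no such leftovers. Otherwise it is at most $U_h(\beta-1)-1\le A_{h+\gamma}(\beta-1)$. ∎

**Second pass.** For each level $h$, process its leftovers in nonincreasing order of block. Put $j$ on a machine $i$ with $h(i)\ge h+\gamma$ and $\beta(i)\ge\beta(j)-1$ whose level-$h$ leftovers so far have total size less than $4\varepsilon^{-2}$. Such a machine exists by Lemma 6 with $\beta=\beta(j)$, because $j$ has positive size. Each machine receives total size at most $5\varepsilon^{-2}$ from each level.

A level-$h$ leftover of size $s$ satisfies $q^{-h}x_j\le2s$. By (2), it takes time at most $4\varepsilon^{-3}q^{h-h(i)}s$ on its new machine $i$. The added load is therefore at most
$$20\varepsilon^{-5}\sum_{d\ge\gamma}q^{-d}\le40\varepsilon^{-6}q^{-\gamma}\le\varepsilon .$$
Leftovers of left commodities add at most another $\varepsilon$, and so do the jobs removed in preprocessing. The makespan is at most $q^2(1+9\varepsilon)+3\varepsilon=1+O(\varepsilon)$. This proves Theorem 1. ∎

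## 3. Proof of Theorem 3

### 3.1 Making the intervals laminar

A family of intervals is *laminar* if any two members are nested or disjoint.

**Lemma 7.** It suffices to prove Theorem 3 for laminar families.

*Proof.* Take $\pi_f$ copies of each $I_f$. In round $j=1,\dots,B$, consider the inclusion-maximal remaining intervals. Remove a minimal subfamily $\mathcal F_j$ of them that covers all positions still covered. These rounds exhaust the copies. Each position lies in at most two members of $\mathcal F_j$. For $i\le j$, no member of $\mathcal F_i$ is strictly contained in a member of $\mathcal F_j$.

Call $0,\dots,N$ *cuts*. A cut $u$ *touches* $[l,r]$ if $l-1\le u\le r$, and *splits* it if $l\le u<r$. Let $C_{B+1}$ be the set of all cuts. For $j=B,\dots,1$, choose a minimal $C_j\subseteq C_{j+1}$ that contains $0,N$ and touches every member of $\mathcal F_1\cup\dots\cup\mathcal F_j$.

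Consecutive cuts $u<u'$ of $C_j$ define a *$j$-cell* $[u+1,u']$. All the cells together form a laminar family. They have two further properties.

1. *At most two cuts of $C_j$ split any $I\in\mathcal F_j$.* Suppose three do. By minimality, the middle one is the only cut of $C_j$ touching some member of $\mathcal F_1\cup\dots\cup\mathcal F_j$. That member is strictly contained in $I$, a contradiction.
2. *A $j$-cell meets at most four members of $\mathcal F_j$.* Each such member is touched by $C_j$, so it contains the first or last position of the cell.

Let $j(f)$ be the last round that removes a copy of $I_f$. The cuts of $C_{j(f)}$ divide $I_f$ into at most three parts. Put $\delta=2^{-\pi_f-3}$. At each cut $u$ separating two parts, label the vertices of $V_u$ with a number $d_f(u)\in\delta\mathbb Z\cap[0,1]$.

Formally, we replace every vertex by one copy for each combination of labels, and copy every edge between all copies of its ends. A vertex has at most $2^{5B}$ copies. Set $d_f=0$ at the left end of $I_f$ and $d_f=1$ at its right end.

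Replace $f$ by the following constraint for each part $[u+1,u']$:
$$\frac{c_f(P\text{ restricted to }[u+1,u'])+d_f(u)+(1-d_f(u'))}{1+\delta}\le1 .$$
The two nonnegative label terms are charged to the first and last edges of the part. The new constraint has precision $\pi_f+3$. Its interval is the $j(f)$-cell containing the part.

A feasible path remains feasible when it is labelled with its prefix costs, rounded down. Conversely, summing over the parts of a nearly feasible path gives
$$c_f(P)\le1+3(2\delta+\delta^2)\le1+2^{-\pi_f}.$$

Finally, fix a position $t$. Each $f$ has at most one new constraint whose interval contains $t$. If it has one, then every copy of $I_f$, removed in some round $j\le j(f)$, meets the $j$-cell containing $t$. By property 2 there are at most $4B$ such copies in total. Since $\pi_f+3\le4\pi_f$, the new width is at most $16B$. ∎

From now on the family is laminar. We append a dummy position, so that $N\ge2$ and no $I_f$ equals $[1,N]$. We order the constraints by nonincreasing interval length, breaking ties by index.

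### 3.2 Tasks

The algorithm will store a few representative subpaths for every interval. To identify which ones are needed, fix a feasible path $P^*$. This path is used only in the analysis. Put $K=2^{20}$.

A *$J$-path* is a path whose edges occupy the interval $J$ of positions. It is *anchored* if it has the same ends as $P^*_J$, the restriction of $P^*$ to $J$. For a function $g$ on edges and a $J$-path $P$, write $\Delta g=g(P)-g(P^*_J)$.

A constraint is *inner* for $J$ if $I_f\subsetneq J$. Let $B(J)$ be the width of the inner constraints. A $J$-path is *valid* if $c_f(P)\le1+2^{-\pi_f}$ for every inner $f$.

A *task* consists of:

- an interval $J$ with $|J|\ge2$;
- nonnegative edge functions $g_1,\dots,g_k$, called *meters*, where $k\ge1$;
- integers $r_1,\dots,r_k\ge0$, called their *exponents*;
- a real edge function $W$ and a number $H\ge1$.

We require two conditions.

**(T1)** $g_a(P^*_J)\le K^{r_a}$ for every $a$.

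**(T2)** Every anchored $J$-path with $|\Delta g_a|\le1$ for all $a$ has $\Delta W\ge-H$.

A *solution* of the task is a valid anchored $J$-path with $|\Delta g_a|\le1$ for all $a$ and $\Delta W\le1$.

The *root task* has $J=[1,N]$, one zero meter of exponent 0, $W=0$ and $H=1$. Its solutions are nearly feasible paths.

We now split a task into smaller ones. On most pieces, most meters will be tracked with lower relative precision. The objective $W$ will be used to make the resulting errors cancel.

**Pieces.** The *depth* of an inner constraint $f$ is the sum of $\pi_{f'}$ over the inner $f'$ with $I_{f'}\supseteq I_f$. Call $f$ *deep* if its depth exceeds $k/128$. Partition $J$ into *atoms*: the maximal intervals of deep constraints, and the remaining single positions.

Define the *mass* of an interval $J'\subseteq J$ as
$$\frac{|J'|}{|J|}+\frac1k\sum_a K^{-r_a}g_a(P^*_{J'}).$$
The total mass is at most 2. Starting from the atoms, repeatedly merge two adjacent intervals whose combined mass is at most $K^{-5}$. Call the final intervals *pieces*. Any two adjacent pieces have combined mass above $K^{-5}$, so there are at most $4K^5$ pieces. Each is a proper subinterval of $J$.

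A piece is *trivial* if it has one position, *atomic* if it is a single longer atom, and *light* if it contains several atoms. A light piece has mass at most $K^{-5}$.

A constraint is *opened* at a piece $J'$ if it is inner for $J$, meets $J'$, and is not inner for $J'$. Let $\sigma$ be the total precision of the opened constraints. Then
$$\begin{aligned}
J'\text{ light}&\ \Longrightarrow\ \sigma\le k/64,\\
J'\text{ atomic}&\ \Longrightarrow\ \sigma>k/128\ \text{ and }\ B(J')\le B(J)-\sigma.
\end{aligned} \tag{7}$$
Indeed, at a light piece no opened constraint is deep, and each contains an end position of $J'$. The opened constraints thus lie on two chains, each of total precision at most $k/128$. At an atomic piece, by laminarity, the opened constraints are exactly the inner constraints of $J$ whose intervals contain $J'$.

**Children.** A *child* of the task is specified by:

- a nontrivial piece $J'$;
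- a power of two $\lambda\in[1,KH]$;
- numbers $\omega_1,\dots,\omega_k\in K^{-3}\mathbb Z\cap[-1,1]$;
- a set of at most $k/100$ *frozen* meters.

Call meter $a$ *fine* if $J'$ is atomic, or $a$ is frozen, or $g_a(P^*_{J'})>K^{r_a-4}$. The child has interval $J'$. Its meters are listed by the following rules, in this order.

1. Each fine meter becomes $K^6g_a$, with exponent $r_a+6$.
2. Each other meter with $r_a\ge1$ becomes $K^3g_a$, with exponent $r_a-1$.
3. The remaining meters are paired consecutively. A pair becomes $2K^3(g_a+g_{a'})$, and a possible unpaired meter becomes $K^3g_a$. These have exponent 0.
4. Each opened constraint $f$, in the fixed order, gives a meter $K^62^{\pi_f}c_f$, with exponent $\pi_f+6$.

Finally, put
$$w=\frac2k\sum_a\omega_ag_a,\qquad W'=K^6(W/\lambda+w),\qquad H'=K^8H/\lambda .$$

**Lemma 8.** Every child is a task. If an anchored $J'$-path has $|\Delta g'|\le1$ for all meters $g'$ of the child, then
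$$|\Delta g_a|\le K^{-3}\ \text{ for all }a,\qquad |\Delta g_a|\le K^{-6}\ \text{ for fine }a. \tag{8}$$

*Proof.* Condition (T1) follows directly from the rules and the feasibility of $P^*$.

Statement (8) is immediate except for paired meters. For a pair, $K^3g_a$ and $K^3g_{a'}$ are both at most $1/K$ on $P^*_{J'}$. By nonnegativity, both lie in $[0,(1+4/K)/2]\subseteq[0,1]$ on the given path. This gives (8).

For (T2), extend the given path along $P^*$ to an anchored $J$-path. By (8) and the parent's (T2), we have $\Delta W\ge-H$. Also $|\Delta w|\le1\le KH/\lambda$. Hence $\Delta W'\ge-K^6(1+K)H/\lambda\ge-H'$. Finally, $H'\ge K^7\ge1$. ∎

### 3.3 Tasks have short descriptions

Call the root and all its descendants *reachable*. The *test* of a task consists of the restrictions of $g_1,\dots,g_k,W$ to the positions in $J$, together with numbers $\theta_a$. Here $\theta_a$ is $g_a(P^*_J)$ rounded to a nearest multiple of $1/2$. Put $\Lambda=B+\log N$.

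**Lemma 9.** The test of any reachable task can be computed from the instance, the interval $J$, and a string of $O(\Lambda)$ bits. The computation does not use $P^*$, and its time is polynomial in the input length and $\Lambda$.

*Proof.* Follow the chain of tasks from the root to the given task. Consider the potential
$$\Psi=\sum_a(r_a+1)+1000B(J).$$
In any step, rule 4 adds at most $8\sigma$ to the first term. Below, $k$ is the number of meters of the parent.

In a step to a light piece, the mass bound shows that at most $k/K$ meters have $g_a(P^*_{J'})>K^{r_a-4}$. So the number $p$ of fine meters is at most $k/100+k/K\le k/26$. By (7), $\Psi$ changes by at most
$$6p-\frac{k-p-1}{2}+\frac k8\le-\frac k8+\frac12 .$$
In a step to an atomic piece, (7) bounds the change by $6k+8\sigma-1000\sigma\le-k/8$.

Every light step at least halves the interval, so there are at most $\log N$ light steps. Initially $\Psi\le1+1000B$, and $\Psi$ is always nonnegative. Therefore the following are all $O(\Lambda)$: the final value of $\Psi$, the sum of $k$ over the chain, and the number $d$ of steps.

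The final value of $H$ is $K^{8d}/\prod\lambda$, and it is at least 1. Hence $\sum\log\lambda=O(\Lambda)$ as well.

For each step, record $\log\lambda$ in unary. For each meter, record $\omega_a$ and the rule applied to it. Also record, in unary, the number of opened constraints, which is at most the number of meters of the child. All this takes $O(\Lambda)$ bits.

It remains to identify the opened constraints on the final interval $J$. Among the constraints not inner for $J$, let $\mathcal A$ list those containing the first position of $J$. Let $\mathcal Z$ list those containing the last position but not the first. Both lists use the fixed order and can be computed from $J$.

Every member of these lists is opened in exactly one step of the chain. The intervals in each list are nested, so its members are opened in list order. Every other constraint opened along the chain is disjoint from $J$, so its cost vanishes there. Thus one of three symbols identifies each opened constraint sufficiently: "next in $\mathcal A$", "next in $\mathcal Z$", or "zero".

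Replaying the rules now gives the meters and $W$ on $J$. By (T1), the numbers $\theta_a$ take a further $O(\sum_a(r_a+1))=O(\Lambda)$ bits. ∎

### 3.4 The algorithm

Store every single edge. Then process the intervals $J$ with $|J|\ge2$ in order of increasing length. For every pair of end vertices, do the following.

1. List all valid $J$-paths with these ends that are concatenations of at most $4K^5$ stored paths on proper subintervals. Call them *candidates*.
2. Enumerate all strings within the length bound of Lemma 9, ignoring malformed ones. For each resulting test, consider the candidates with $|g_a(P)-\theta_a|\le3/4$ for all $a$. If there are any, store one that minimizes $W$.

Output any stored $[1,N]$-path. It is valid, and hence nearly feasible.

The number of stored paths is $2^{O(B)}$ times a polynomial in the input length. Since $K$ is an absolute constant, the same form of bound holds for the running time. The next lemma, applied to the root, completes the proof of Theorem 3.

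**Lemma 10.** Every reachable task has a stored solution.

*Proof.* We use induction on $|J|$. Fix a stored solution for every child of the task.

It suffices to construct an anchored candidate with
$$|\Delta g_a|\le1/2\ \text{ for all }a,\qquad\Delta W\le1. \tag{9}$$
Such a candidate passes the test of the task. The path stored for that test and those ends then has $|\Delta g_a|\le3/4+1/4$ and $\Delta W\le1$, so it is a solution.

**Runs.** Fix a power of two $\lambda\in[1,KH]$ and a starting piece. A *$\lambda$-run* begins with errors $e_a=0$ and processes consecutive pieces from left to right.

On a trivial piece, it uses the edge of $P^*$. On any other piece, it freezes the meters with $|e_a|>1/10$ and lets $\omega_a$ be a multiple of $K^{-3}$ nearest to $e_a$. It uses the stored solution of the resulting child, and adds that solution's $\Delta g_a$ to $e_a$.

The run *overflows*, and stops, as soon as
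$$\Phi:=\frac1k\sum_ae_a^2>10^{-4}.$$
Otherwise it stops after the last piece.

Before each step $\Phi\le10^{-4}$, so at most $k/100$ meters are frozen. By (8), an error changes by at most $K^{-3}$ in any step, and by at most $K^{-6}$ while its absolute value exceeds $1/10$. Thus throughout the run,
$$|e_a|\le\tfrac1{10}+K^{-3}+4K^5K^{-6}\le\tfrac16. \tag{10}$$
In particular, the children used by the run are legal.

In one step, $\Phi$ increases by
$$\frac1k\sum_a\big(2e_a\Delta g_a+(\Delta g_a)^2\big)\le\Delta w+2K^{-6}.$$
The child's solution has $\Delta W/\lambda+\Delta w\le K^{-6}$. Sum these inequalities over at most $4K^5$ steps. The path built by any initial part of the run then satisfies
$$\Delta W\le\lambda\,(12/K-\Phi). \tag{11}$$

**Choosing $\lambda$.** Call $\lambda$ *bad* if the $\lambda$-run from some starting piece overflows. If 1 is not bad, the 1-run from the first piece covers $J$. By (10) and (11), its path satisfies (9).

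Suppose that 1 is bad. For any bad $\lambda$, an overflowing run has $\Delta W\le-\lambda/20000$, by (11). Extend its path along $P^*$ to all of $J$. Then (10) and (T2) give $\lambda\le20000H$, so $2\lambda\le KH$. By repeated doubling, we find a bad $\lambda$ such that $2\lambda$ is allowed and is not bad.

Take an overflowing $\lambda$-run. Cover the pieces before it by an initial part of a $2\lambda$-run. Cover the pieces after it by another $2\lambda$-run. By (10), the concatenation has $|\Delta g_a|\le3\cdot\frac16$. By (11),
$$\Delta W\le\lambda(12/K-10^{-4})+2\cdot24\lambda/K<0 .$$
So (9) holds in this case too.

**Validity.** In both cases the path is anchored and consists of one stored path per piece. Let $f$ be inner for $J$. If $f$ is inner for some piece, the solution on that piece satisfies its relaxed budget.

Otherwise $f$ is opened at every piece it meets. Each piece then contributes at most $K^{-6}2^{-\pi_f}$ to $\Delta c_f$, by rule 4 (trivial pieces contribute zero). The total is at most $2^{-\pi_f}$. Hence the path is valid and is a candidate. ∎

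## 4. Proof of Theorem 2

In Unary Bin Packing, we ask whether items with positive integer sizes, given in unary, fit into $k$ bins of capacity $C$. Jansen, Kratsch, Marx and Schlotter [9] proved that this problem is W[1]-hard with parameter $k$. They also proved that it has no $f(k)L^{o(k/\log k)}$-time algorithm under ETH.

We may assume $k\ge2$. By adding unit items, we may also assume that the total size is $S=kC$. We call the bins *colours* $0,\dots,k-1$.

We first build an assignment problem with *stages* $1,\dots,S$ and *boundaries* $0,\dots,S$. Each machine has a stage and an integer capacity. Each job has a boundary and an integer size. A job at boundary $u$ is *local* to stages $u$ and $u+1$.

### Sizes and capacities

We use a standard digit encoding, as in [6]. For a *label* $\ell\in\{0,\dots,9\}$, put $z(\ell)=8k^2(4^{11}+4^\ell)$. An *offset* is an integer of absolute value below $k^2$.

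A job with label $\ell$ and offset $o$ has size $z(\ell)+o$. A machine has one to three labels and an offset $o$, and its capacity is $\sum z(\ell)+o$.

Put $\Gamma=8k^24^{12}$. Every capacity is below $\Gamma$ and every size is above $\Gamma/4$, so a machine holds at most three jobs. Four offsets total less than $8k^2$ in absolute value. By uniqueness of base-4 expansions, we obtain:

> $(*)$ A set of jobs fills a machine exactly if and only if their multiset of labels is that of the machine and their offsets sum to the machine's offset.

### Construction

**Tokens.** For each colour $c$ there are two kinds of token job. A *positive* token has label 0 and offset $-(k+1)c$. A *negative* token has label 1 and offset $(k+1)c$. Every boundary has $C$ tokens of each kind. Every stage has $C$ *storage* machines for each kind, with the label and offset of that kind.

**Cycles.** Every stage also has one positive and one negative *selector* machine. Partition the stages among the items, giving an item of size $s$ consecutive stages $t,\dots,t+s-1$. Name its selectors $v_1,\dots,v_{2s}$ so that $v_i$ and $v_{2s+1-i}$ lie in stage $t+i-1$ for $1\le i\le s$, and odd indices are positive. Join them in a cycle in this order, with edge weights alternately 1 and $k$. For $s=1$ the cycle consists of two parallel edges.

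Place each edge between different stages at the boundary between those stages. Place $v_{2s}v_1$ at boundary $t-1$, and $v_sv_{s+1}$ at boundary $t+s-1$. Each boundary receives at most two edges. Give their ends distinct labels, from $\{2,3,4,5\}$ at odd boundaries and from $\{6,7,8,9\}$ at even ones.

**Edge jobs.** For each edge, of weight $w$, and each colour $c$, create two jobs at the boundary of the edge. One has the label of the positive end and offset $wc$. The other has the label of the negative end and offset $-wc$. For each edge, also add $k-1$ *garbage* machines with these two labels and offset 0, in the stage of its positive end.

A selector has offset 0 and three labels: those of its two edge ends, and the token label of its sign.

Every label occurs equally often among jobs and among machines; for token labels this uses $S=kC$. The job offsets sum to zero, and so do the machine offsets. Hence the total size equals the total capacity.

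**Lemma 11.** The jobs can be assigned locally within the capacities if and only if the items can be packed.

*Proof.* Suppose such an assignment exists. Every machine is filled exactly, so $(*)$ applies. Among the jobs local to a stage, an edge label identifies a single edge end.

The garbage machines of an edge therefore take $k-1$ of its pairs of equally coloured jobs. The remaining two jobs have the same colour and go to the two selectors of the edge. Call this the colour of the edge.

Consider a selector whose edges of weights 1 and $k$ have colours $c'$ and $c''$, and whose token has colour $c$. By $(*)$, $c'+kc''=(k+1)c$, which forces $c'=c''=c$. So each cycle has a single colour, and an item of size $s$ uses $s$ positive tokens of that colour.

There are $(S+1)C$ tokens of each kind, and the storage machines take $SC$ of them. Hence the items of each colour have total size $C$.

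Conversely, suppose the items can be packed. Give each stage and each cycle the colour of its item, and assign the edge jobs as above. Let $n_c(u)\in[0,C]$ be the number of stages of colour $c$ among $1,\dots,u$.

For each token kind of colour $c$, send $n_c(u)$ tokens from boundary $u$ to stage $u$, and the rest to stage $u+1$. This is possible at the two ends because $n_c(0)=0$ and $n_c(S)=C$. Stage $t$ receives $C+n_c(t)-n_c(t-1)$ tokens of this kind, which is exactly what its storage machines and selector need. ∎

### Embedding in rank two

For a machine $i$ of capacity $C_i$ in stage $t$, and a job $j$ of size $s_j$ at boundary $u$, put
$$p_{ij}=\frac{s_j}{C_i}\cdot\frac{10^{t-u}+10^{u+1-t}}{11}.$$
This matrix is a sum of two rank-one matrices, and it has polynomial encoding length. For local pairs, $p_{ij}=s_j/C_i$. For all other pairs, $p_{ij}>\frac14\cdot\frac{100}{11}>2$.

By Lemma 11, the optimal makespan is at most 1 if the items can be packed. Otherwise every schedule uses a nonlocal pair or exceeds some capacity by at least one, so its makespan is at least $1+1/\Gamma$.

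An approximation scheme run with $\varepsilon=1/(2\Gamma)=\Theta(k^{-2})$ thus decides Unary Bin Packing. Both statements of Theorem 2 now follow from [9]. ∎
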